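\documentclass[a4paper,12pt]{article}
\usepackage[round]{natbib}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\FI}{\mathsf{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mmse}{mmse}

\title{A sharp Hellinger information inequality for non-regular models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Martin, and Yang bounded the local minimax risk in a non-regular model from below in terms of Hellinger information. Their bound uses only the least informative direction, and its constant is far from optimal. We show that Hellinger information determines a symmetric stable law, and that one quarter of the Fisher information matrix of this law bounds the risk from below. For regular models this is the H\'ajek--Le Cam bound, and for every index of regularity the factor one quarter is best possible. For regression models we prove a second, finite-sample inequality, which can exceed the original by a factor of order $d^{2/\alpha}$ in dimension $d$ with index $\alpha$. Up to a constant depending only on $\alpha$, it is the best bound available from Hellinger information for every design, and it equals the minimax risk under gamma or Weibull errors with shape in $(1,2)$.

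\smallskip
\emph{Keywords and phrases:} A-optimality; Hellinger distance; information inequality; minimax risk; stable distribution.
\end{abstract}

\section{Introduction}

Estimation in models without Fisher information has a long history. \citet{ih1981} developed the asymptotic theory for densities with jumps and singularities; \citet{smith1994} studied regression with non-negative errors; \citet{hp2003} and \citet{ch2004} established the efficiency of Bayes procedures in models with parameter-dependent support; and \citet{yn2021} and \citet{cs2026} obtained dimension-dependent rates for regression with uniform and with symmetric log-concave errors, respectively. These results rest on the form of the likelihood. A different approach, suited to experimental design, is to summarize a model by a measure of information and to bound the risk in terms of that summary. Building on \citet{shemyakin2014}, \citet{lmy2019} did this with the \emph{Hellinger information}, the coefficient of $|\eps|^\alpha$ in the squared Hellinger distance between parameters at distance $\eps$ in a given direction. \citet{tk2024} later improved the constant in their inequality and gave a mixture version of it.

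Each of these inequalities perturbs the parameter along one direction. In a regular model they return a multiple of the largest eigenvalue of the inverse Fisher information, whereas the risk is its trace. Several questions were accordingly left open by \citet{lmy2019}. Is there a positive definite information matrix that governs the risk? Can components of the parameter have different indices of regularity? Can the bound be attained? Does A-optimality make sense without regularity?

Our starting point is that the limiting Hellinger affinity is the characteristic function of a symmetric $\alpha$-stable law. Such a law always has a finite Fisher information matrix, even when the model has none. Theorem~\ref{thm:main} says that one quarter of this matrix is a lower bound for the local asymptotic minimax risk, and Theorem~\ref{thm:sharp} says that the factor cannot be increased for any $\alpha$. For a scalar parameter with $\alpha=1$ and Hellinger information $J$, the bound is $\frac12J^{-2}$. The constant of \citet{lmy2019} is at most $1/288$ in that case, and the Hellinger form of the bound of \citet{ww1985} gives $0.324$. The analytic tool is the uncertainty inequality of \citet{stam1959}, applied to the square root of the posterior density; related Fourier arguments appear in the theory of covariant quantum measurements \citep{holevo1982}.

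In regression, each observation depends on the parameter through a single number, and this makes estimation harder than the general inequality suggests. Theorem~\ref{thm:reg} bounds the risk by the expected inverse of a Gram matrix with independent stable weights, and Theorem~\ref{thm:attain} gives matching estimators. The constants do not depend on the sample size, the dimension, the design, or the functional. The proof replaces the observations one at a time by less noisy ones, an idea taken from \citet{pw2018}; see also \citet{mp2018}. The new step is to identify a replacement with the correct behavior at every scale.

Section~\ref{S:review} fixes notation and recalls the earlier inequality. Section~\ref{S:matrix} treats general models and Section~\ref{S:reg} treats regression. Section~\ref{S:concl} lists what remains open, and the proofs are in Appendix~\ref{S:proofs}.

\section{Review of Hellinger information}
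\label{S:review}

The data have law $P^n_\theta$, with $\theta$ in an open set $\Theta\subseteq\RR^d$. All families have jointly measurable densities with respect to a $\sigma$-finite measure $\mu$. We write $H^2(P,Q)=\int(\sqrt p-\sqrt q)^2\,d\mu$, and
\[ \rho_n(\theta,\vartheta)=1-\tfrac12H^2(P_\theta^n,P_\vartheta^n) \]
for the affinity. A single observation with law $P_\theta$ has index $\alpha\in(0,2]$ and Hellinger information $J(\theta;u)$ if
\begin{equation}
\label{eq:J}
J(\theta;u)=\lim_{\eps\to0}|\eps|^{-\alpha}H^2(P_\theta,P_{\theta+\eps u})\quad\text{for all $\theta$ and $u$}.
\end{equation}
We let $u$ range over $\RR^d$. In a regular model, $\alpha=2$ and $J(\theta;u)=\frac14u^\top I(\theta)u$, with $I(\theta)$ the Fisher information.

Let $\psi:\Theta\to\RR^q$ have derivative $D$ at $\theta$, and put $R_\psi(T,\vartheta)=E_\vartheta\|T-\psi(\vartheta)\|^2$. For independent observations with total Hellinger information $\J_n$, Theorem~1 of \citet{lmy2019} states that, for large $n$,
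\begin{equation}
\label{eq:lmy}
\inf_T\sup_{\vartheta\in B_n}R_\psi(T,\vartheta)\gtrsim\sup_{\|u\|=1}\|Du\|^2\,\J_n(\theta;u)^{-2/\alpha},
\end{equation}
where $B_n=\{\theta+u:\J_n(\theta;u)\le1/3\}$. It is assumed that $n^{-1}\J_n$ is bounded away from zero on the unit sphere, and the hidden constant is at most $3^{-2/\alpha}/32$.

On $B_n$, the constant estimator $\psi(\theta)$ already has risk of the order shown in \eqref{eq:lmy}. A substantially better bound therefore requires the wider neighborhoods of the H\'ajek--Le Cam theorem. For a rate $\eps_n\to0$, define
\[ \Risk_\psi(\theta)=\lim_{C\to\infty}\liminf_{n\to\infty}\ \eps_n^{-2}\inf_T\sup_{\|\vartheta-\theta\|\le C\eps_n}R_\psi(T,\vartheta). \]
Our assumption is that, for all $\theta\in\Theta$, $u\in\RR^d$, and $t\in\RR$,
\begin{gather}
\rho_n(\theta,\theta+\eps_nu)\to e^{-J(\theta;u)/2},\label{eq:A}\\
J(\theta;tu)=|t|^\alpha J(\theta;u)<\infty,\qquad\inf_{\|u\|=1}J(\theta;u)>0.\label{eq:B}
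\end{gather}
For independent and identically distributed (iid) data, \eqref{eq:A} with $\eps_n=n^{-1/\alpha}$ follows from \eqref{eq:J}, because affinities multiply. The same is true for a design with finitely many support points and converging proportions, where $J$ is the weighted average of the individual informations. In both cases \eqref{eq:A}--\eqref{eq:B} follow from the hypotheses of \eqref{eq:lmy}. Independence itself is not needed in Theorem~\ref{thm:main}.

\section{An information matrix for non-regular models}
\label{S:matrix}

\subsection{Definition and basic properties}

As in \citet{huber1981}, the Fisher information for location of a probability measure $\nu$ on $\RR^d$, in direction $a$, is
\begin{equation}
\label{eq:FI}
\FI_a(\nu)=\sup_g\Bigl\{2\int\partial_ag\,d\nu-\int g^2\,d\nu\Bigr\}.
\end{equation}
The supremum is over smooth $g$ with compact support or, equivalently, over smooth bounded $g$ with bounded gradient. It is immediate that $\FI_a$ is weakly lower semicontinuous, convex, and translation invariant; hence convolution does not increase it. If $\nu$ has a smooth density $f$ and the matrix $\FI(\nu)=\int_{f>0}\nabla f\,\nabla f^\top/f$ is finite, then $\FI_a(\nu)=a^\top\FI(\nu)a$.

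\begin{defn}
\label{def:H}
Let $J=J(\theta;\cdot)$ satisfy \eqref{eq:B}, and suppose that $e^{-J/2}$ agrees almost everywhere with the characteristic function of a law $\nu$. The \emph{Hellinger information matrix} at $\theta$ is
\[ \HH(\theta)=4\,\FI(\nu)^{-1}. \]
\end{defn}

The existence of $\nu$ is part of Theorem~\ref{thm:main}. This construction differs from the one given the same name by \citet{shemyakin2014}. Let $f_\alpha$ be the density on $\RR$ with characteristic function $e^{-|t|^\alpha}$, and put
\[ c_\alpha=2^{2/\alpha-2}\int (f_\alpha')^2/f_\alpha. \]
The Cauchy and normal cases give $c_1=1/2$ and $c_2=1/4$.

\begin{prop}
\label{prop:basic}
In the setting of Definition~\ref{def:H}, the following hold.
\begin{itemize}
\item[(a)] The law $\nu$ is symmetric $\alpha$-stable, and $\FI(\nu)$ is finite and positive definite.
\item[(b)] If $J(u)$ is replaced by $J(Bu)$, with $B$ invertible, then $\HH$ becomes $B^\top\HH B$.
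\item[(c)] If $J(u)=\frac14u^\top I(\theta)u$, then $\HH=I(\theta)$.
\item[(d)] If $J$ is continuous in $u$, then for every $q\times d$ matrix $D$,
\[ \lambda_{\max}(D\HH^{-1}D^\top)\ge c_\alpha\sup_{\|u\|=1}\|Du\|^2J(u)^{-2/\alpha}. \]
Equality holds when $d=1$.
\end{itemize}
\end{prop}

\begin{proof}
See Appendix~\ref{SS:prop}.
\end{proof}

\subsection{The information inequality}

Our main result has the form of the classical bound, with $\HH$ in place of Fisher information and no further constant.

\begin{thm}
\label{thm:main}
Assume \eqref{eq:A} and \eqref{eq:B}. For almost every $\theta\in\Theta$, the matrix $\HH(\theta)$ exists, and every $\psi$ with a derivative $D$ at $\theta$ satisfies
\begin{equation}
\label{eq:main}
\Risk_\psi(\theta)\ge\tr\{D\,\HH(\theta)^{-1}D^\top\}.
\end{equation}
The same conclusion holds at every $\theta$ such that
\begin{equation}
\label{eq:U}
\rho_n\bigl(\theta+\eps_nv,\theta+\eps_n(v+u)\bigr)\to e^{-J(\theta;u)/2}\quad\text{for all $u,v\in\RR^d$}.
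\end{equation}
\end{thm}

\begin{proof}
See Appendix~\ref{SS:main}.
\end{proof}

In location models and linear regression, \eqref{eq:U} is the same as \eqref{eq:A}, so there are no exceptional points. Proposition~\ref{prop:basic}(d) shows that the largest eigenvalue in \eqref{eq:main} already gives the right-hand side of \eqref{eq:lmy} with constant $c_\alpha$. The remaining eigenvalues are an additional gain.

To show sharpness we use the following notation, here and in the rest of the paper. For $\alpha<2$, let $V,V_1,V_2,\ldots$ be iid positive stable variables with $Ee^{-tV}=\exp(-t^{\alpha/2})$. They satisfy
\begin{equation}
\label{eq:V}
EV^{-1}=\Gamma(1+2/\alpha),\qquad P(V>v)\sim v^{-\alpha/2}/\Gamma(1-\alpha/2)\quad(v\to\infty).
\end{equation}
Put $\sigma_\alpha^2=2^{2/\alpha-3}$, so that $E\exp\{-Vt^2/(8\sigma_\alpha^2)\}=\exp(-|t|^\alpha/2)$.

\begin{thm}
\label{thm:sharp}
There are models on $\Theta=\RR^d$, satisfying \eqref{eq:B} and \eqref{eq:U} everywhere, with the following properties for every linear $\psi(\theta)=D\theta$.
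\begin{itemize}
\item[(a)] For each $\alpha\in(0,2)$ and $d\ge3$, there is an iid model of index $\alpha$ with
\[ \Risk_\psi(\theta)\le\frac d{d-2}\,\tr\{D\,\HH(\theta)^{-1}D^\top\}. \]
\item[(b)] For each $\alpha\in(0,1]$ and $d=1$, there is a model with independent observations, all of index $\alpha$, for which \eqref{eq:main} is an equality.
\end{itemize}
\end{thm}

\begin{proof}
See Appendix~\ref{SS:sharp}.
\end{proof}

The normal location model gives equality for $\alpha=2$. So there is no $\alpha$ for which the right-hand side of \eqref{eq:main} can be multiplied by a constant greater than one, even for iid data. By part (b), when $\alpha\le1$ the number $c_\alpha$ is also the best constant in a bound of the one-directional form \eqref{eq:lmy} for $\Risk_\psi$.

\subsection{Technical remarks}

\begin{remark}
Theorem~\ref{thm:main} comes from a finite-sample statement, Lemma~\ref{lem:fourier}. The Bayes risk for $a^\top\theta$ is at least $\frac14\FI_a(\nu)$, where the characteristic function $r(u)$ of $\nu$ is the affinity between the joint law of parameter and data and its translate by $u$. Restricting \eqref{eq:FI} to multiples of $\sin(u^\top z)$ gives
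\[ \tfrac14\FI_a(\nu)\ge\frac{(a^\top u)^2r(u)^2}{2\{1-r(2u)\}}\ge(a^\top u)^2\Bigl(\frac1{2\sqrt{2-2r(u)}}-1\Bigr)_+^2, \]
where we used $1-r(2u)\le4\{1-r(u)\}$. The middle term is the bound of \citet{ww1985} with exponent $\frac12$. The last is the Hellinger mixture bound of \citet{tk2024} for a linear functional. The middle term also shows that $c_\alpha\ge1/(2e)$ for all $\alpha$.
\end{remark}

\begin{remark}
A common index is not essential, since Lemma~\ref{lem:local} allows any matrix normalization. For example, take iid exponential data with location $\theta_1$ and rate $\theta_2$, which \citet[Remark~1]{lmy2019} had to exclude. With local parameter $(u_1/n,u_2/\sqrt n)$, the affinity tends to $\exp\{-\theta_2|u_1|/2-u_2^2/(8\theta_2^2)\}$. Thus $\nu$ is the product of a Cauchy and a normal law, and the bound for the normalized error is $\mathrm{diag}\{1/(2\theta_2^2),\,\theta_2^2\}$.
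\end{remark}

\section{Non-regular regression models}
\label{S:reg}

\subsection{A lower bound for every design}

Let $x_1,\ldots,x_n$ span $\RR^d$, and let $Y_i\sim Q_{i,x_i^\top\theta}$ be independent, with $\theta\in\RR^d$. Suppose that, for some $\alpha\in(0,2)$ and functions $h_i$,
\begin{equation}
\label{eq:shift}
H^2(Q_{i,\eta},Q_{i,\eta+t})=h_i(t)\le|t|^\alpha\quad\text{for all $\eta,t\in\RR$}.
\end{equation}
A bound $K|t|^\alpha$ reduces to this one on multiplying $x_i$ by $K^{1/\alpha}$. So \eqref{eq:shift} covers linear regression with any error density of index $\alpha$, with no assumption on its shape. Define
\[ \Sigma_L=E\Bigl(L^{-2}\,\Id+\sum_{i=1}^nV_i\,x_ix_i^\top\Bigr)^{-1},\qquad\Sigma=\Sigma_\infty, \]
where the expectation is that of the inverse matrix. These matrices depend on the design only through $\J_n(u)=\sum_i|x_i^\top u|^\alpha$. Indeed, by uniqueness of the spectral measure of a stable law, $\J_n$ determines the sum of $\|x_i\|^\alpha$ over each line through the origin, and by stability these sums determine the law of $\sum_iV_ix_ix_i^\top$.

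\begin{thm}
\label{thm:reg}
There is $\kappa_\alpha>0$, depending only on $\alpha$, such that, under \eqref{eq:shift}, for all $\theta$, all $L\in(0,\infty]$, and all $q\times d$ matrices $D$,
\begin{equation}
\label{eq:reg}
\inf_T\sup_{\|\vartheta-\theta\|_\infty\le L}E_\vartheta\|T-D\vartheta\|^2\ge\kappa_\alpha\tr(D\,\Sigma_LD^\top).
\end{equation}
Moreover, $\tr\Sigma_L\ge dL^2/2$ when $L^\alpha=d/(2\sum_i\|x_i\|^\alpha)$.
\end{thm}

\begin{proof}
See Appendix~\ref{SS:reg}.
\end{proof}

In large samples, neither linearity nor shift invariance is needed. The next statement is for the design setting of \citet[Section~4]{lmy2019}.

\begin{cor}
\label{cor:design}
Suppose $n_k$ independent observations are drawn from $Q_{g_k(\theta)}$, $k=1,\ldots,m$, where $n_k/n\to w_k>0$ and $g_k$ is differentiable at $\theta$. Let $\alpha\in(0,2)$, and suppose that $H^2(Q_\eta,Q_{\eta'})/|\eta-\eta'|^\alpha\to\tilde J_k\in(0,\infty)$ as $\eta,\eta'\to g_k(\theta)$. If the vectors $x_k=(w_k\tilde J_k)^{1/\alpha}\nabla g_k(\theta)$ span $\RR^d$ and $\Sigma$ is formed from them, then $\Risk_\psi(\theta)\ge\kappa_\alpha\tr(D\Sigma D^\top)$, with $\eps_n=n^{-1/\alpha}$.
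\end{cor}

\begin{proof}
See Appendix~\ref{SS:cor}.
\end{proof}

\subsection{Attainment and optimal designs}

\begin{thm}
\label{thm:attain}
Let $x_1,\ldots,x_n$ span $\RR^d$ and let $D$ be any $q\times d$ matrix.
\begin{itemize}
\item[(a)] For each $\alpha\in(0,2)$, there is a family $(Q_\eta)$ satisfying \eqref{eq:shift}, with $h_i(t)\sim|t|^\alpha$ as $t\to0$, in which an estimator of $D\theta$ has constant risk $\sigma_\alpha^2\tr(D\Sigma D^\top)$.
\item[(b)] Let $Y_i=x_i^\top\theta+e_i$, with iid gamma or Weibull errors of shape $\alpha\in(1,2)$ and unit scale. There are positive constants $k_\alpha$ and $K_\alpha$, depending only on $\alpha$, such that
\[ k_\alpha\tr(D\Sigma D^\top)\le\inf_T\sup_{\theta}E_\theta\|T-D\theta\|^2\le K_\alpha\tr(D\Sigma D^\top). \]
The upper bound is achieved by the Pitman estimator.
\end{itemize}
\end{thm}

\begin{proof}
See Appendix~\ref{SS:attain}.
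\end{proof}

By part (a), the only possible improvement of \eqref{eq:reg} with $L=\infty$, at any design, is in the value of $\kappa_\alpha$. Part (b) supplies a non-regular version of A-optimality. Over any class of designs, a minimizer of $\tr(D\Sigma D^\top)$ has minimax risk within the factor $K_\alpha/k_\alpha$ of the best in the class. Setting $V_i\equiv1$, which corresponds to $\alpha=2$, recovers the classical criterion.

\begin{remark}
\label{re:gap}
Theorem~\ref{thm:reg} cannot be absorbed into a general inequality. Use the family in Theorem~\ref{thm:attain}(a), with observed covariates $x_i$ drawn uniformly from the unit sphere. This is an iid model with $J(u)=m_d\|u\|^\alpha$ and $m_d\asymp d^{-\alpha/2}$. For $\psi(\theta)=\theta$, and with constants depending only on $\alpha$, the bounds \eqref{eq:lmy} and \eqref{eq:main} are of order $d\,n^{-2/\alpha}$ and $d^2n^{-2/\alpha}$. The proof of \eqref{eq:reg} uses a prior that does not depend on the design, so it applies conditionally and shows that the risk is at least of order $d^{1+2/\alpha}n^{-2/\alpha}$. Yet the model of Theorem~\ref{thm:sharp}(a), rescaled to have the same $J$, has risk of order $d^2n^{-2/\alpha}$. Hence, for $\alpha<2$, no lower bound that depends only on $J$ is attained in all models, even up to a dimension-free factor.
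\end{remark}

\begin{remark}
Theorem~\ref{thm:attain}(b) fails at $\alpha=1$. Observe $\lambda_k+e_k$ and $\lambda_k+\tau+e_k'$, $k\le m$, with exponential errors, and estimate $\tau$. The best equivariant estimator is minimax, unbiased, and a function of the $m$ Laplace differences, so its risk is at least $1/m$. The corresponding entry of $\Sigma$ is $E(1/\sum_kW_k)$, where $W_k=(1/V_k+1/V_k')^{-1}$. Here $EW_k=\infty$, and $m/\sum_kW_k\le m^{-1}\sum_kW_k^{-1}$ is uniformly integrable. That entry is therefore $o(1/m)$.
\end{remark}

\section{Conclusion}
\label{S:concl}

Hellinger information determines a positive definite matrix that reduces to Fisher information in regular models and bounds the risk with the best possible constant. In regression it determines a second matrix, which gives the best possible bound for each design up to a factor depending only on $\alpha$.

Two questions are not settled here. The first is the best constant in a fixed dimension. Theorem~\ref{thm:sharp}(a) determines it within the factor $d/(d-2)$, but our exact example needs $\alpha\le1$ and observations of very unequal precision. For iid data with $d=1$ and $\alpha=1$, Theorem~\ref{thm:main} and the uniform distribution on $(0,\theta)$ place it between $\frac12$ and $1$. The second is whether Theorem~\ref{thm:attain}(b) extends to general error laws of index $\alpha\in(1,2)$; our upper bound uses log-concavity.

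\appendix

\section{Proofs}
\label{S:proofs}

\subsection{Proof of Proposition~\ref{prop:basic}}
\label{SS:prop}

The characteristic function $\hat\nu$ is continuous. So the relations $\hat\nu(tu)=\hat\nu(u)^{|t|^\alpha}$ and $0\le\hat\nu(u)\le e^{-c\|u\|^\alpha}$, which hold almost everywhere by \eqref{eq:B}, hold everywhere. Thus $\nu$ is a non-degenerate symmetric $\alpha$-stable law with a smooth density. If $\alpha=2$, it is normal and $\FI(\nu)$ is finite.

If $\alpha<2$, write $\hat\nu(u)=\exp\{-\int(1-\cos u^\top z)\,\Lambda(dz)\}$, and let $\nu_1$ be the convolution factor obtained by restricting $\Lambda$ to the unit ball. The new exponent differs from the old by a bounded function, and its derivatives grow at most linearly. Hence $\hat\nu_1$ and the density $f$ of $\nu_1$ are Schwartz functions. Put $M(z)=\sup_{|t|\le1}|\partial_a^2f(z+ta)|$, which is integrable. For $|t|\le1$ we have $0\le f+t\,\partial_af+t^2M/2$. Where $f>0$, the choices $t=\pm\{f/(f+M)\}^{1/2}$ give $(\partial_af)^2/f\le\frac94(f+M)$. Therefore $\FI_a(\nu)\le\FI_a(\nu_1)<\infty$. Also $\FI_a(\nu)>0$ for $a\ne0$, since a probability density cannot be constant along every line in direction $a$. This proves (a).

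If $\xi\sim\nu$, then $J(Bu)$ corresponds to $B^\top\xi$, whose Fisher information is $B^{-1}\FI(\nu)B^{-\top}$. This is (b). In (c), $\nu$ is normal with covariance $I(\theta)/4$.

For (d), the variable $\{2/J(u)\}^{1/\alpha}u^\top\xi$ has density $f_\alpha$. Test functions $g(z)=(a^\top u)\gamma(u^\top z)$ in \eqref{eq:FI} therefore give
\[ a^\top\HH^{-1}a\ge c_\alpha(a^\top u)^2J(u)^{-2/\alpha}, \]
with equality if $d=1$. When $Du\neq0$, take $a=D^\top Du/\|Du\|$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
\label{SS:main}

The first lemma needs no regularity of the model or the prior.

\begin{lem}
\label{lem:fourier}
Let $v\in\RR^d$ have a prior density $\pi$ with bounded support, and let $Y$ have density $p_v$ given $v$. Put $\phi(y,v)=\{p_v(y)\pi(v)\}^{1/2}$, with $\phi=0$ where $\pi=0$. Then
\[ r(u)=\iint\phi(y,v)\,\phi(y,v+u)\,dv\,\mu(dy) \]
is the characteristic function of a law $\nu$, and $E\{T(Y)-a^\top v\}^2\ge\frac14\FI_a(\nu)$ for every estimator $T$ and every $a$.
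\end{lem}

\begin{proof}
Let $\hat\phi(y,z)=(2\pi)^{-d/2}\int e^{-iz^\top v}\phi(y,v)\,dv$, which is smooth in $z$ for almost every $y$. By Plancherel's theorem, $f(z)=\int|\hat\phi(y,z)|^2\mu(dy)$ is a probability density with characteristic function $r$.

Suppose the risk $R$ is finite, and let $\chi(y,v)=\{a^\top v-T(y)\}\phi(y,v)$. Then $\iint|\hat\chi|^2=\iint\chi^2=R$ and $\hat\chi=i\,\partial_a\hat\phi-T\hat\phi$. Because $T$ is real, it cancels from the derivative of the modulus:
\[ \partial_a|\hat\phi|^2=2\,\mathrm{Re}\bigl(\overline{\hat\phi}\,\partial_a\hat\phi\bigr)=2\,\mathrm{Im}\bigl(\overline{\hat\phi}\,\hat\chi\bigr). \]
For smooth compactly supported $g$, integration by parts in $z$ and the Cauchy--Schwarz inequality give
\[ 2\int f\,\partial_ag\le4\iint|g|\,|\hat\phi|\,|\hat\chi|\le4\Bigl(R\int g^2f\Bigr)^{1/2}\le4R+\int g^2f. \]
Now use \eqref{eq:FI}.
\end{proof}

\begin{lem}
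\label{lem:local}
Let $A_n\to0$ be $d\times d$ matrices, and let $r:\RR^d\to[0,1]$ be measurable, with $r(tu)\to1$ as $t\to0$ for each $u$. Suppose that, for almost every $u$ and every $C$,
\begin{equation}
\label{eq:avg}
\int_{\|v\|\le C}\bigl|\rho_n\bigl(\theta+A_nv,\theta+A_n(v+u)\bigr)-r(u)\bigr|\,dv\to0.
\end{equation}
Then $r$ agrees almost everywhere with the characteristic function of a law $\nu$. For every matrix $D$ with rows $a_k^\top$,
\[ \lim_{C\to\infty}\liminf_{n\to\infty}\inf_T\sup_{\|v\|\le C}E_{\theta+A_nv}\|T-Dv\|^2\ge\tfrac14\sum_k\FI_{a_k}(\nu). \]
\end{lem}

\begin{proof}
We use L\'evy's continuity theorem in the following form. Suppose $\hat\nu_n\to g$ almost everywhere, and the average of $g$ over $[-\delta,\delta]^d$ tends to one as $\delta\to0$. Then $\nu_n$ converges weakly to a law whose characteristic function equals $g$ almost everywhere. Indeed, the average of $1-\hat\nu_n$ over that cube is at least $\frac12\nu_n(\|z\|_\infty\ge2/\delta)$, which gives tightness, and all limit points coincide.

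Give $v$ the uniform density $\pi_C$ on the ball of radius $C$, and let $\nu_{n,C}$ be the law in Lemma~\ref{lem:fourier}. By \eqref{eq:avg}, $\hat\nu_{n,C}\to k_Cr$ almost everywhere, where $k_C(u)=\int\{\pi_C(v)\pi_C(v+u)\}^{1/2}dv$. The function $k_C$ is continuous, $k_C(0)=1$, and $k_C\to1$ pointwise as $C\to\infty$. The averages of $r$ over small cubes tend to one by dominated convergence. Hence $\nu_{n,C}\to\nu_C$ weakly as $n\to\infty$, and $\nu_C\to\nu$ weakly as $C\to\infty$ through the integers, with $\hat\nu=r$ almost everywhere.

By Lemma~\ref{lem:fourier}, the minimax risk over the ball is at least $\frac14\sum_k\FI_{a_k}(\nu_{n,C})$. Apply lower semicontinuity twice.
\end{proof}

We now verify \eqref{eq:avg} for $A_n=\eps_n\Id$ and $r(u)=e^{-J(\theta;u)/2}$. Under \eqref{eq:U}, it follows from dominated convergence. In general we use Lebesgue points, in the spirit of the almost everywhere shift invariance of limit experiments in \citet{lecam1986}. Fix $u$. Let $F(\vartheta)=e^{-J(\vartheta;u)/2}$ and $F_n(\vartheta)=\rho_n(\vartheta,\vartheta+\eps_nu)$, set to zero where undefined. By \eqref{eq:A}, the bounded measurable functions $G_k=\sup_{n\ge k}|F_n-F|$ decrease to zero. Almost every $\theta$ is a Lebesgue point of $F$ and of every $G_k$. At such a point,
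\[ \limsup_{n\to\infty}\int|F_n(\theta+\eps_nv)-F(\theta)|\,\pi_C(v)\,dv\le G_k(\theta)\quad\text{for all $k$ and $C$}, \]
so \eqref{eq:avg} holds for this $u$. By Fubini's theorem, for almost every $\theta$ it holds for almost every $u$.

Lemma~\ref{lem:local} and Proposition~\ref{prop:basic}(a) now give the existence of $\HH(\theta)$, and \eqref{eq:main} for linear $\psi$. For general $\psi$, we have $\eps_n^{-1}\{\psi(\theta+\eps_nv)-\psi(\theta)\}\to Dv$ uniformly on $\|v\|\le C$. By Minkowski's inequality, the normalized root risk differs from that of the linear problem by $o(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
\label{SS:sharp}

(a) Observe iid pairs $(V_i,Y_i)$, where $Y_i$ given $V_i$ is $N_d(\theta,\sigma_\alpha^2V_i^{-1}\Id)$. The affinity for one pair at separation $u$ is $E\exp\{-V\|u\|^2/(8\sigma_\alpha^2)\}=e^{-\|u\|^\alpha/2}$. So \eqref{eq:U} holds with $\eps_n=n^{-1/\alpha}$ and $J(u)=\|u\|^\alpha$. Since $\sum_iV_i$ has the law of $n^{2/\alpha}V$, the estimator $\sum_iV_iY_i/\sum_iV_i$ has mean square error matrix $\eps_n^2\sigma_\alpha^2\,EV^{-1}\,\Id$.

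The law $\nu$ is that of $\xi=\sqrt V\,G/(2\sigma_\alpha)$, with $G$ standard normal in $\RR^d$. Let $f$ be its density. Hardy's inequality and $E\|G\|^{-2}=1/(d-2)$ give
\[ \tr\FI(\nu)=4\int\|\nabla\sqrt f\|^2\ge(d-2)^2E\|\xi\|^{-2}=4(d-2)\,\sigma_\alpha^2\,EV^{-1}. \]
By rotation invariance, $\FI(\nu)$ is a multiple of $\Id$. Thus $\HH^{-1}\succeq(1-2/d)\,\sigma_\alpha^2\,EV^{-1}\,\Id$, which proves (a).

(b) For $\alpha\le1$, the function $e^{-|t|^\alpha}$ is a mixture of the functions $e^{-\lambda|t|}$. Hence $f_\alpha$ is a scale mixture of Cauchy densities, and $f_\alpha(z)=S(z^2)$ for a Stieltjes function $S$. The reciprocal of a non-zero Stieltjes function is a Bernstein function, and a completely monotone function of a Bernstein function is completely monotone \citep[Chapters~3 and~7]{ssv2012}. So $\sqrt S=(1/S)^{-1/2}$ is completely monotone. As it is bounded and vanishes at infinity,
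\[ \sqrt{f_\alpha(z)}=\int_{(0,\infty)}e^{-sz^2}m(ds) \]
for a finite positive measure $m$. Consequently $\sqrt{f_\alpha}$ is the unitary Fourier transform of an even function $g\ge0$. By Plancherel's theorem, $p=g^2$ is a probability density with
\[ \int\sqrt{p(y)p(y-t)}\,dy=e^{-|t|^\alpha},\qquad\int y^2p(y)\,dy=\tfrac14\int(f_\alpha')^2/f_\alpha=2^{-2/\alpha}c_\alpha. \]

Let $Y_i=\theta+\eps_iW_i$, with $W_i$ iid from $p$ and $\eps_i=(i!)^{-1/\alpha}$. Each observation has index $\alpha$. Since $\sum_{i\le n}i!/n!\to1$, condition \eqref{eq:U} holds with $J(u)=2|u|^\alpha$, and so $\HH^{-1}=2^{-2/\alpha}c_\alpha$. The estimator $Y_n$ has risk exactly $\eps_n^2\HH^{-1}$. \qed

\subsection{Proof of Theorem~\ref{thm:reg}}
\label{SS:reg}

In the next two lemmas, $(Q_\eta)$ is a single family satisfying \eqref{eq:shift}. We write $s_\eta$ for the square root of its density and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$. The first lemma says that increments of $s_\eta$ at different scales are nearly orthogonal.

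\begin{lem}
\label{lem:bessel}
There is $B=B(\alpha)<\infty$ such that, for all $\eta$ and all $w\in L^2(\mu)$,
\[ \sum_{j\in\ZZ}2^{-j\alpha}\sup_{|t|\le2^j}\langle w,s_{\eta+t}-s_\eta\rangle^2\le B\,\langle w,w\rangle. \]
\end{lem}

\begin{proof}
By Bochner's theorem, $\langle s_\eta,s_{\eta'}\rangle=\int e^{i(\eta-\eta')z}\lambda(dz)$ for a probability measure $\lambda$. The truncation inequality gives $\lambda(|z|>2/t)\le t^{-1}\int_{-t}^t(1-\hat\lambda)\le t^\alpha$. Hence $\lambda(|z|>r)\le4r^{-\alpha}$ for all $r>0$.

The map $s_\eta\mapsto e^{i\eta z}$ extends to an isometry from the closed span of the $s_\eta$ into $L^2(\lambda)$. Let $\tilde w$ be the image of the projection of $w$ on this span. Put $\delta=\frac12\min(\alpha,2-\alpha)$ and $\omega(r)=\min(r,1/r)^\delta$, and note that $\min(2,r)^2\le4\,\omega(r)\min(r^{2-\delta},r^\delta)$. For $|t|\le2^j$, the Cauchy--Schwarz inequality gives
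\begin{align*}
\langle w,s_{\eta+t}-s_\eta\rangle^2&\le\Bigl(\int|\tilde w|\min(2,|2^jz|)\,d\lambda\Bigr)^2\\
&\le4\int|\tilde w|^2\omega(|2^jz|)\,d\lambda\ \int\min(|2^jz|^{2-\delta},|2^jz|^\delta)\,d\lambda.
\end{align*}
By the tail bound, the last integral is at most
\[ 4\cdot2^{j\alpha}\Bigl\{\int_0^1(2-\delta)r^{1-\delta-\alpha}\,dr+\int_1^\infty\delta\,r^{\delta-1-\alpha}\,dr\Bigr\}, \]
which is finite because $\delta<\alpha<2-\delta$. Finally, $\sum_j\omega(|2^jz|)\le2/(1-2^{-\delta})$ for every $z$.
\end{proof}

Let $(U_k)_{k\in\ZZ}$ be iid with density $\cos^2(\pi t/2)$ on $[-1,1]$. This density has Fisher information $\pi^2$. Put $b=2\cdot8^\alpha B$, and let $N$ be an independent integer-valued variable with
\[ P(N\le j)=\min(1,b\,2^{j\alpha}). \]
Write $\mmse(F\mid Y)=E\{F-E(F\mid Y)\}^2$.

\begin{lem}
\label{lem:replace}
Let $(F,\eta)$ be any pair of real random variables, independent of $(N,U)$, with $F$ bounded. Given all these variables, let $Y\sim Q_\eta$. Put $Z_j=\eta+\sum_{k\le j}2^kU_k$. Then
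\[ \mmse(F\mid Y)\ge\mmse(F\mid N,Z_N). \]
\end{lem}

\begin{proof}
Let $\mathcal F_j=\sigma(Z_k:k\ge j)$. These $\sigma$-fields decrease in $j$, and $|Z_j-\eta|\le2^{j+1}$. Put $F_j=E(F\mid\mathcal F_j)=E(F\mid Z_j)$ and $\Delta_j=F_j-F_{j+1}$. Let $m$ be the least integer with $b\,2^{m\alpha}\ge1$, so that $N\le m$. Define
\[ c=c(Y,Z_m)=E(F\mid Y,Z_m)-F_m,\qquad G=G(\eta)=\int c(y,Z_m)\,s_\eta(y)^2\,\mu(dy), \]
and $G_j=E(G\mid\mathcal F_j)$. Then $Ec^2=E(Fc)=E(FG)$ and $G_m=0$. Also $G_j\to G$ in $L^2$ as $j\to-\infty$, because $Z_j\to\eta$. By orthogonality of martingale differences,
\begin{equation}
\label{eq:mart}
Ec^2=\sum_{j<m}E\{\Delta_j(G_j-G_{j+1})\}\le\sum_{j<m}\|\Delta_j\|_2\,\|G-G_{j+1}\|_2.
\end{equation}

Fix $j<m$, so that $Z_m$ is $\mathcal F_{j+1}$-measurable. Let $\eta'$ be a conditionally independent copy of $\eta$ given $\mathcal F_{j+1}$. Then $|\eta-\eta'|\le2^{j+3}$ and, with $c=c(\cdot,Z_m)$,
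\[ G(\eta)-G(\eta')=\langle c\,s_\eta,s_\eta-s_{\eta'}\rangle+\langle c\,s_{\eta'},s_\eta-s_{\eta'}\rangle. \]
The two terms have the same second moment, by exchangeability. Therefore
\[ \|G-G_{j+1}\|_2^2=\tfrac12E\{G(\eta)-G(\eta')\}^2\le2E\sup_{|t|\le2^{j+3}}\langle c\,s_\eta,s_{\eta+t}-s_\eta\rangle^2. \]
The function $w=c\,s_\eta$ does not depend on $j$, and $E\langle w,w\rangle=Ec^2$. So Lemma~\ref{lem:bessel} gives $\sum_{j<m}2^{-j\alpha}\|G-G_{j+1}\|_2^2\le b\,Ec^2$. Applying the Cauchy--Schwarz inequality to \eqref{eq:mart}, we obtain
\[ Ec^2\le\sum_{j<m}b\,2^{j\alpha}E\Delta_j^2=\sum_{j<m}P(N\le j)\,E\Delta_j^2=E(F_N-F_m)^2. \]
It follows that
\[ \mmse(F\mid Y)\ge\mmse(F\mid Y,Z_m)=E(F-F_m)^2-Ec^2\ge E(F-F_N)^2, \]
and the last quantity is $\mmse(F\mid N,Z_N)$.
\end{proof}

The last lemma changes the law of the random weights. For $r\in(0,\infty)^n$, $a\in\RR^d$, and $L\in(0,\infty]$, let
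\[ \Psi(r)=a^\top\Bigl(L^{-2}\Id+\sum_ir_i^{-1}x_ix_i^\top\Bigr)^{-1}a. \]

\begin{lem}
\label{lem:compare}
Let $R$ and $R'$ each have iid positive coordinates, with
\[ ER_1<\infty,\qquad\liminf_{r\to0}r^{-\alpha/2}P(R_1\le r)>0,\qquad\sup_{r>0}r^{-\alpha/2}P(R_1'\le r)<\infty. \]
Then $E\Psi(R)\le K\,E\Psi(R')$, where $K$ depends only on $\alpha$ and the laws of $R_1$ and $R_1'$.
\end{lem}

\begin{proof}
We have $\Psi(r)=\min_{c\in\RR^n}\{L^2\|a-\sum_ic_ix_i\|^2+\sum_ir_ic_i^2\}$, where the first term becomes a constraint if $L=\infty$. So $\Psi$ is concave and non-decreasing, and $\Psi(Kr)\le K\Psi(r)$ for $K\ge1$.

The quantile functions $\gamma$ and $\gamma'$ of $R_1$ and $R_1'$ satisfy $\gamma(t)\le K_1t^{2/\alpha}$ for $t\le\frac12$, and $\gamma'(t)\ge K_2t^{2/\alpha}$ for all $t$, with $K_1,K_2\in(0,\infty)$. Take independent $T_i$ uniform on $(0,1)$ and $T_i^*$ uniform on $(\frac12,1)$. Set $R_i'=\gamma'(T_i)$. Set $R_i=\gamma(T_i)$ if $T_i\le\frac12$, and $R_i=\gamma(T_i^*)$ otherwise. These variables have the required laws. Since $E\gamma(T_i^*)\le2ER_1$, there is $K\ge1$ with $E(R_i\mid T)\le KR_i'$. Jensen's inequality gives $E\Psi(R)\le E\Psi(KR')\le K\,E\Psi(R')$.
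\end{proof}

To prove \eqref{eq:reg}, it suffices by monotone convergence to take $L<\infty$. Let the coordinates of $(\vartheta-\theta)/L$ be iid with the law of $U_0$. This prior has Fisher information $\pi^2L^{-2}\Id$. Let $F=a^\top\vartheta$, where $a^\top$ is a row of $D$.

For $i=1,\ldots,n$ in turn, condition on all current observations except the $i$th, and apply Lemma~\ref{lem:replace} to the conditional law of $(F,x_i^\top\vartheta)$. This shows that the Bayes risk does not increase when each $Y_i$ is replaced by
\[ \Bigl(N_i,\ x_i^\top\vartheta+\sum_{k\le N_i}2^kU_{ik}\Bigr), \]
where the $(N_i,U_{i\cdot})$ are independent copies of $(N,U)$. Nor does it increase if the $U_{ik}$ with $k<N_i$ are revealed. Given $N_1,\ldots,N_n$, what remains is a regular linear model with Fisher information $\pi^2\sum_i4^{-N_i}x_ix_i^\top$.

The van Trees inequality \citep[e.g.,][]{gs2024} bounds the conditional Bayes risk below by $a^\top(I_1+I_2)^{-1}a$, where $I_1$ and $I_2$ are the informations of the prior and of this model. Hence
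\[ \mmse(F\mid Y_1,\ldots,Y_n)\ge\pi^{-2}E\Psi(4^{N_1},\ldots,4^{N_n}). \]
Since $P(4^N\le r)\le b\,r^{\alpha/2}$, and by \eqref{eq:V}, Lemma~\ref{lem:compare} applies with $R_i=1/V_i$ and $R_i'=4^{N_i}$. The right-hand side is therefore at least $\kappa_\alpha\,a^\top\Sigma_La$. Summing over the rows of $D$ gives \eqref{eq:reg}.

For the last claim, let $S=\sum_iV_ix_ix_i^\top$ and $t_i=L^2\|x_i\|^2$. Using $S\succeq V_ix_ix_i^\top$,
\[ d-L^{-2}\tr(L^{-2}\Id+S)^{-1}=\sum_iV_i\,x_i^\top(L^{-2}\Id+S)^{-1}x_i\le\sum_i\frac{t_iV_i}{1+t_iV_i}. \]
Also $E\{tV/(1+tV)\}=\int_0^\infty e^{-s}\{1-e^{-(st)^{\alpha/2}}\}\,ds\le t^{\alpha/2}$. Thus $d-L^{-2}\tr\Sigma_L\le L^\alpha\sum_i\|x_i\|^\alpha=d/2$. \qed

\subsection{Proof of Corollary~\ref{cor:design}}
\label{SS:cor}

We use three facts about weak convergence of experiments \citep{lecam1986}. The experiment types on a given parameter set form a compact space. Weak convergence preserves affinities and finite products. Finally, for a continuous loss on a compact decision space, the minimax risk is weakly lower semicontinuous.

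Consider $n_k$ observations from $Q_\eta$, with $\eta=g_k(\theta)+(nw_k\tilde J_k)^{-1/\alpha}t$, as an experiment indexed by $t\in\RR$. Its affinities tend to $\exp(-|t-t'|^\alpha/2)$. Every subsequence has a subnet along which these $m$ experiments converge. The limits have this affinity, so they satisfy \eqref{eq:shift}; being Hellinger continuous, they have jointly measurable densities.

For fixed $v$, replacing $g_k(\theta+\eps_nv)$ by its linearization changes the joint law by $o(1)$ in Hellinger distance. So, along the subnet, the experiment indexed by $v$ converges to the product of the limits evaluated at $t=x_k^\top v$. Linearize $\psi$ as in Appendix~\ref{SS:main}, and restrict to $\|v\|_\infty\le L$. Estimators may be projected onto the image of this cube under $D$, and randomization does not help under a convex loss. Theorem~\ref{thm:reg} then bounds the limiting risk below by $\kappa_\alpha\tr(D\Sigma_LD^\top)$. Let $L\to\infty$. \qed

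\subsection{Proof of Theorem~\ref{thm:attain}}
\label{SS:attain}

(a) Let $Q_\eta$ be the law of $(V,Y)$, where $Y$ given $V$ is $N(\eta,\sigma_\alpha^2/V)$. Then $h_i(t)=2(1-e^{-|t|^\alpha/2})$. Given the $V_i$, the least squares estimator with weights $V_i$ is unbiased, with covariance $\sigma_\alpha^2(\sum_iV_ix_ix_i^\top)^{-1}$. Take expectations.

(b) By Proposition~1 of \citet{lmy2019}, $|t|^{-\alpha}h_i(t)$ has a finite limit at zero for these errors. Since $h_i\le2$, it is bounded on $\RR$. The lower bound follows from Theorem~\ref{thm:reg} after rescaling the $x_i$.

For the upper bound, let $X$ have rows $x_i^\top$. Write $e=X\beta+z$, with $z$ orthogonal to the range of $X$. The vector $z$ is the least squares residual, so it is observed. The Pitman estimator is
\[ \hat\theta=(X^\top X)^{-1}X^\top Y-E(\beta\mid z), \]
and its error is $\beta-E(\beta\mid z)$. Write the error density as $e^{-W}$ on $(0,\infty)$. In both families, $W''(y)\ge(\alpha-1)/y^2$. Given $z$, the vector $\beta$ has density proportional to $\exp\{-\sum_iW(z_i+x_i^\top\beta)\}$ on an open convex set.

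The inequality of \citet{bl1976} states that a density $e^{-\Phi}$ on an open convex set, with $\nabla^2\Phi$ continuous and positive definite, has covariance at most $E\{(\nabla^2\Phi)^{-1}\}$; see \citet{bobkov2000} for this form. Hence
\[ E(\hat\theta-\theta)(\hat\theta-\theta)^\top\preceq\frac1{\alpha-1}\,E\Bigl(\sum_ie_i^{-2}x_ix_i^\top\Bigr)^{-1}. \]
Now $Ee_1^2<\infty$, and $r^{-\alpha/2}P(e_1^2\le r)$ has a positive limit as $r\to0$. Lemma~\ref{lem:compare}, with $L=\infty$, $R_i=e_i^2$, and $R_i'=1/V_i$, bounds the right-hand side by $K_\alpha\Sigma$. \qed

\end{document}
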